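\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\defemph}[1]{\emph{\textbf{#1}}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\pca}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ACC}{\mathsf{ACC}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\Eff}{\mathsf{Eff}}
\newcommand{\KV}{\mathsf{KV}}
\newcommand{\ileq}{\leq_{\mathsf{I}}}
\newcommand{\iequiv}{\equiv_{\mathsf{I}}}
\newcommand{\itop}{{\top\!\!\!\top}}
\newcommand{\itrue}{\top_{\!\mathsf{1}}}
\newcommand{\gen}[1]{\langle #1 \rangle}

\title{Instance degrees and the Hilbert basis theorem}
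\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  In constructive algebra a ring is called Noetherian, following Richman and Seidenberg, when every ascending chain of finitely generated ideals has two equal consecutive terms. The Hilbert basis theorem is known for such rings under additional hypotheses, notably coherence. We show that it has no constructive proof without them. In the effective topos there is a countable commutative ring~$R$ with decidable equality which is Noetherian, while $R[X]$ contains a sequence in which no term belongs to the ideal generated by its predecessors. Hence the theorem is unprovable in intuitionistic set theory, even with dependent choice, Markov's principle and Church's thesis.

  The chain condition can also be read as an instance degree in the sense of Bauer. For computable rings, the basis theorem holds in the effective topos precisely when it holds by an instance reduction, and our ring defeats all such reductions. In Kleene--Vesley realizability the same ring separates two extended Weihrauch degrees whose ordinary counterparts coincide.
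\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Constructively one cannot demand that ascending chains of ideals become stationary, because even the two-element field would fail the test. Richman~\cite{Richman74} and Seidenberg~\cite{Seidenberg74} demanded instead that they \emph{pause}, and theirs became the standard definition~\cite{MRR}. All our rings are commutative.

\begin{defi}
  \label{def:noetherian}
  A \defemph{chain} in a module~$M$ is a sequence $a = (a_0, a_1, \ldots)$ of finite lists of elements of~$M$. We write $\Ch(M)$ for the set of chains, and $\gen{a}_k$ for the submodule generated by the entries of $a_0, \ldots, a_k$. The chain \defemph{pauses} when it satisfies the predicate
  \begin{equation*}
    \ACC_M(a) \iff \exists k \in \NN \,.\, \gen{a}_k = \gen{a}_{k+1}.
  \end{equation*}
  The module is \defemph{Noetherian} when all its chains pause. A ring is Noetherian when it is so as a module over itself.
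\end{defi}

In the presence of countable choice it makes no difference whether finitely generated submodules come with lists of generators. The Hilbert basis theorem for a ring~$S$ now reads
\begin{equation}
  \label{eq:hbt}
  (\forall a \in \Ch(S) \,.\, \ACC_S(a))
  \implies
  (\forall b \in \Ch(S[X]) \,.\, \ACC_{S[X]}(b)).
\end{equation}

The work of Richman and Seidenberg establishes~\eqref{eq:hbt} for \emph{coherent} rings, those in which the linear relations among any finitely many elements form a finitely generated module, see~\cite[Ch.~VIII]{MRR}. Tennenbaum~\cite{Tennenbaum73} avoided coherence by replacing the chain condition with a Noetherian basis function. Building on his theorem, Schuster and Zappe~\cite{SchusterZappe06} proved the basis theorem for countable Noetherian modules that are \emph{strongly discrete}, i.e., have decidable membership in finitely generated submodules. Other authors strengthened the definition to a well-foundedness condition~\cite{JacobssonLofwall91,CoquandPersson99,Perdry04}, and Coquand and Persson need no coherence for theirs. To our knowledge, it has remained open since~1974 whether~\eqref{eq:hbt} itself is provable. We show that it is not.

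A ring is \defemph{computable} when its elements are numbered, without repetitions, so that the operations are computable. A sequence in a module is \defemph{bad} when no term lies in the submodule generated by the preceding ones.

\begin{thm}
  \label{thm:main}
  There is a computable $\QQ$-algebra~$R$ such that every computable chain in~$R$ pauses, while $R[X]$ contains a computable infinite bad sequence. Consequently:
  \begin{enumerate}
  \item In the effective topos, $R$ is a countable Noetherian ring with decidable equality, and $R[X]$ is not Noetherian.
  \item The Hilbert basis theorem~\eqref{eq:hbt} is unprovable in $\mathrm{IZF}$ with dependent choice, Markov's principle and Church's thesis, even for countable rings with decidable equality.
  \end{enumerate}
\end{thm}

Thus coherence cannot be omitted from the theorem of Richman and Seidenberg, and strong discreteness cannot be weakened to decidable equality in that of Schuster and Zappe.

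The result can be expressed in the language of Bauer~\cite{Bauer22}, who studies implications such as~\eqref{eq:hbt} by asking whether each instance of the conclusion reduces to an instance of the premise. His extended Weihrauch degrees admit instances that have no solution, so they record what a reduction does to counter-examples. We use them to describe the chain conditions of $R$ and $R[X]$ in two realizability toposes. To construct~$R$ we borrow Nagata's idealization of a module~\cite{Nagata62}, the familiar fact that monomial ideals in two variables can have many nearly independent generators, and the usual technique of computable algebra that builds a structure while waiting for programs to halt.

\subsubsection*{Overview}

In Section~\ref{sec:degrees} we regard chain conditions as instance degrees and compute them in two realizability models. Its first subsection is intuitionistic, and everything after that is classical. Section~\ref{sec:mergers} is pure commutative algebra. It shows how to make a given chain in a module~$V$ pause without harming a bad sequence in~$V[X]$. In Section~\ref{sec:construction} we do this to all computable chains and prove Theorem~\ref{thm:main}. Further consequences are collected in Section~\ref{sec:consequences}.


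\section{Chain conditions as instance degrees}
\label{sec:degrees}

\subsection{The degree of a module}

We recall the necessary notions from~\cite[\S1, \S2]{Bauer22}. A predicate~$\phi$ on~$U$ is \defemph{instance reducible} to a predicate~$\psi$ on~$W$, written $\phi \ileq \psi$, when
\begin{equation*}
  \forall u \in U \,.\, \exists w \in W \,.\, \psi(w) \Rightarrow \phi(u).
\end{equation*}
Mutual reducibility is written~$\iequiv$, and its classes are the \defemph{instance degrees}. The true predicate on a singleton represents a degree~$\itrue$, and the false one represents the largest degree~$\itop$. Countably many instances of~$\psi$ are packaged into the predicate $\psi^{(\NN)}$ on~$W^\NN$, which holds at~$w$ when $\psi(w_i)$ holds for all~$i$.

\begin{prop}
  \label{prop:basic}
  For a module~$M$ and a ring~$S$:
  \begin{enumerate}
  \item $M$ is Noetherian if, and only if, $\ACC_M \iequiv \itrue$.
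  \item $\ACC_S \ileq \ACC_{S[X]}$.
  \item If $\ACC_{S[X]} \ileq \ACC_S$, or just $\ACC_{S[X]} \ileq \ACC_S^{(\NN)}$, then~\eqref{eq:hbt} holds.
  \end{enumerate}
\end{prop}

\begin{proof}
  We have $\itrue \ileq \ACC_M$ because $\Ch(M)$ is inhabited, and the opposite reduction states that all chains pause. For the second claim, view a chain in~$S$ as a chain in~$S[X]$, and set $X = 0$ in the equations that witness a pause. For the third, note that $\ACC_S$ and $\ACC_S^{(\NN)}$ hold everywhere when $S$ is Noetherian.
\end{proof}

\subsection{The degree of a computable ring}

From now on we reason classically. We consider two relative realizability toposes, each given by a partial combinatory algebra~$\pca$ and a subalgebra~$\pca'$, see~\cite{vanOosten08}. In the effective topos~$\Eff$ both are Kleene's first algebra. In the Kleene--Vesley topos~$\KV$ the algebra~$\pca$ is Baire space and $\pca'$ consists of its computable elements. Both toposes validate countable choice.

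An \defemph{extended Weihrauch predicate} is a map $f : \pca \to \mathcal{P}(\mathcal{P}(\pca))$. It reduces to another such map~$g$ when there are $\ell_1, \ell_2 \in \pca'$ with the following property: whenever $\theta \in f(r)$, the element $\ell_1 \cdot r$ is defined, and there is $\xi \in g(\ell_1 \cdot r)$ such that $\ell_2 \cdot r \cdot s \in \theta$ for all $s \in \xi$. To a predicate~$\phi$ on an assembly one assigns the map which takes~$r$ to the collection of the sets of realizers of~$\phi(u)$, for those~$u$ that $r$ realizes. Bauer~\cite[\S3.4]{Bauer22} shows that this is an equivalence between instance reducibility and the reducibility just described.

The degree~$\itop$ corresponds to $r \mapsto \{\emptyset\}$. Taking $r \in \pca'$ and $\theta = \emptyset$ in the definition, or a constant~$\ell_1$ for the converse, we see that
\begin{equation}
  \label{eq:top}
  \text{$g$ has degree $\itop$}
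  \iff
  \text{$\emptyset \in g(s)$ for some $s \in \pca'$.}
\end{equation}

A computable ring~$S$ is a countable ring with decidable equality in both toposes, and $S[X]$ is again computable. A \defemph{witness} for a chain~$a$ in~$S$ is a number that codes some~$k$ together with coefficients expressing the entries of~$a_{k+1}$ in terms of those of $a_0, \ldots, a_k$. Being a witness is decidable from~$a$. So, up to equivalence, $\ACC_S$ is the extended Weihrauch predicate which takes a realizer of~$a$ to $\{\theta_a\}$, where $\theta_a$ is the possibly empty set of witnesses for~$a$, and takes all other elements to~$\emptyset$.

\begin{prop}
  \label{prop:dichotomy}
  Let $S$ be a computable ring.
  \begin{enumerate}
  \item If some computable chain in~$S$ does not pause, then $\ACC_S \iequiv \itop$ in both toposes.
  \item If all computable chains in~$S$ pause, then neither $\ACC_S$ nor $\ACC_S^{(\NN)}$ has degree~$\itop$ in either topos, and $\ACC_S \iequiv \itrue$ in~$\Eff$.
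  \end{enumerate}
\end{prop}

\begin{proof}
  The chains realized by elements of~$\pca'$ are exactly the computable ones, so~\eqref{eq:top} gives the first claim, and the part of the second claim which says that $\ACC_S$ is not of degree~$\itop$. If an element of~$\pca'$ realizes a sequence of chains, then each of them is computable and pauses. Searching for witnesses produces a realizer of $\ACC_S^{(\NN)}$ at that sequence, so~\eqref{eq:top} applies again. In~$\Eff$ every chain is computable, and the same search realizes $\forall a \,.\, \ACC_S(a)$.
\end{proof}

Combining the two propositions, we find that in~$\Eff$ nothing is lost by considering only instance reductions.

\begin{cor}
  \label{cor:criterion}
  For a computable ring~$S$ the following are equivalent:
  \begin{enumerate}
  \item the implication~\eqref{eq:hbt} holds in~$\Eff$,
  \item $\ACC_{S[X]} \ileq \ACC_S$ holds in~$\Eff$,
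  \item if all computable chains in~$S$ pause then so do all those in~$S[X]$.
  \end{enumerate}
\end{cor}

Our task is therefore to fix one computable chain in $R[X]$ that does not pause, and to arrange that every computable chain in~$R$ does pause.


\section{Making a chain pause}
\label{sec:mergers}

Let $A = \QQ[y,z]$, and let $K$ be its field of fractions. Let $\OO$ be the localization of $\QQ(X)[y,z]$ at the ideal $(y,z)$, and $\mm$ its maximal ideal. Thus $\OO$ is a Noetherian local domain containing~$A[X]$. Since $A$ is an infinite domain, any finitely many nonzero polynomials over~$A$ in the same variables are simultaneously nonzero at some point with coordinates in~$A$. We refer to this fact as \emph{genericity}.

\subsection{Compression}

A finite sequence in $A[X]^r$ is \defemph{locally bad} when it is bad in the $\OO$-module~$\OO^r$. It is then also bad over~$A[X]$. Multiplying all terms by a nonzero element of $A[X]$ preserves local badness, because $\OO$ is a domain.

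\begin{lem}
  \label{lem:krull}
  A finite sequence in $A[X]^r$ is locally bad if, and only if, its image in $(\OO/\mm^N)^r$ is bad for some~$N$, and then this is so for all large~$N$. In particular, local badness is semidecidable.
\end{lem}

\begin{proof}
  By Krull's intersection theorem, $\bigcap_N (L + \mm^N \OO^r) = L$ for every submodule $L \subseteq \OO^r$. Apply this to the finitely many submodules generated by initial segments of the sequence. For a fixed~$N$ the condition is decided by linear algebra, as $\OO/\mm^N$ is finite-dimensional over~$\QQ(X)$.
\end{proof}

For an $A$-module~$M$ and $r \geq 1$ define $\lambda_N : M^r \to M$ by
\begin{equation*}
  \lambda_N(x_0, \ldots, x_{r-1}) = \sum_{i < r} y^{N i} z^{N (r - 1 - i)} x_i .
\end{equation*}
The next lemma is the reason why $A$ has two variables.

\begin{lem}
  \label{lem:compression}
  If a finite sequence in $A[X]^r$ is locally bad, then so is its image under~$\lambda_N$, for all large~$N$. If $T$ is a free $A$-module and $x \in T^r$ is nonzero, then $\lambda_N(x) \neq 0$ for all large~$N$.
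\end{lem}

\begin{proof}
  Let $F$ be a field and suppose $x \in F[y,z]^r$ satisfies $\lambda_N(x) = 0$. We claim that no~$x_i$ contains a monomial of degree less than~$N$. Such a monomial would contribute to the $i$-th summand a term whose $y$-degree is below $N(i+1)$ and whose $z$-degree is below $N(r-i)$. The later summands are divisible by $y^{N(i+1)}$ and the earlier ones by $z^{N(r-i)}$, so the term could not cancel.

  With $F = \QQ$, applied to each coordinate of~$T$, the claim gives the second statement. With $F = \QQ(X)$, after clearing denominators, it shows that the kernel of $\lambda_N : \OO^r \to \OO$ lies in $\mm^N \OO^r$. So if the image of a term of the sequence is an $\OO$-combination of the images of earlier terms, then the term itself is such a combination modulo~$\mm^N$. Lemma~\ref{lem:krull} excludes this for large~$N$.
\end{proof}

\subsection{Generic polynomials}

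Let $T_d = A^{d+1}$, with basis $e_0, \ldots, e_d$, and let
\begin{equation*}
  G_d = e_0 + e_1 X + \cdots + e_d X^d \in T_d[X].
\end{equation*}
Suppose $c \leq d$. For $p = \sum_h p_h X^h \in A[X]$ of degree at most $d - c$, and $u = (u_0, \ldots, u_d) \in T_d$, define $p * u \in T_c$ by
\begin{equation*}
  p * u = \sum_{h \leq d - c} p_h \, (u_h, u_{h+1}, \ldots, u_{h+c}).
\end{equation*}
The operation is $A$-bilinear. We call the vectors $X^h * u$ the \defemph{windows} of~$u$. Linear maps are extended to polynomials coefficientwise.

\begin{lem}
  \label{lem:windows}
  With $p$ ranging over the polynomials of degree at most $d - c$:
  \begin{enumerate}
  \item The map $u \mapsto p * u$ sends $G_d$ to $p \, G_c$.
  \item If $u \neq 0$ then $p * u \neq 0$ for some~$p$.
  \item If $d > 2 c$ then for every $u \in T_d$ there is $p \neq 0$ with $p * u = 0$.
  \end{enumerate}
\end{lem}

\begin{proof}
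  The map given by $X^h$ sends $e_{h+i}$ to $e_i$ for $0 \leq i \leq c$, and the other basis vectors to~$0$. Hence it sends $G_d$ to $X^h G_c$, and the first claim follows by linearity. The second holds because every coordinate of~$u$ appears in a window. For the third, $p \mapsto p * u$ is a linear map from a free module of rank $d - c + 1$ to one of the smaller rank $c + 1$.
\end{proof}

\subsection{Configurations and mergers}

\begin{defi}
  A \defemph{block} is a pair $(d, Q)$ consisting of a number~$d$, its \defemph{degree}, and a nonempty locally bad sequence~$Q$ in~$A[X]$. A \defemph{configuration} is an infinite sequence $C = (d_j, Q_j)_{j \in \NN}$ of blocks. It determines the $A$-module
  \begin{equation*}
    V(C) = \bigoplus_{j \in \NN} T_{d_j}
  \end{equation*}
  and the sequence $f(C)$ in $V(C)[X]$ that lists, for $j = 0, 1, \ldots$ in turn, the elements $q \, G_{d_j}$ of the $j$-th summand, with $q$ running through~$Q_j$.
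\end{defi}

The sequence $f(C)$ is bad over~$A[X]$. Indeed, if a term $q \, G_{d_j}$ were a combination of earlier terms, then projecting to the $j$-th summand would express~$q$ as a combination of earlier members of~$Q_j$.

For $v \in V(C)$ we write $v_j$ for its component in the $j$-th summand. The \defemph{support} of~$v$ is $\{j \mid v_j \neq 0\}$.

Let $H$ be a finite set of indices such that $d_j \geq c$ for $j \in H$. A \defemph{$c$-test} on~$H$ is a family $p = (p_j)_{j \in H}$ in~$A[X]$ with $\deg p_j \leq d_j - c$. It acts on $V(C)$ by
\begin{equation*}
  p * v = \sum_{j \in H} p_j * v_j \in T_c .
\end{equation*}
The $c$-tests on~$H$ form a free $A$-module of finite rank. We extend tests to larger sets by zeros, and regard a single polynomial~$p_j$ as a test concentrated at~$j$.

\begin{defi}
  Let $H$ be a nonempty finite interval. The $c$-tests $p^0, \ldots, p^{r-1}$ on~$H$ are \defemph{jointly bad} when the vectors
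  \begin{equation*}
    q \cdot (p^0_j, \ldots, p^{r-1}_j) \in A[X]^r
    \qquad (j \in H,\ q \in Q_j),
  \end{equation*}
  listed in the same order as in~$f(C)$, form a locally bad sequence. A \defemph{$c$-merger} on~$H$ is a single $c$-test with this property.
\end{defi}

A $c$-merger~$p$ on~$H$ produces a new configuration~$C'$. The blocks in~$H$ are replaced by one block of degree~$c$, whose sequence is the concatenation of the sequences $p_j Q_j$, and the later blocks are renumbered. The \defemph{merging map}
\begin{equation*}
  \rho : V(C) \to V(C')
\end{equation*}
keeps the components outside~$H$ and puts $p * v$ into the new summand. By Lemma~\ref{lem:windows}(1), it sends $f(C)$ to $f(C')$ term by term.

\begin{lem}
  \label{lem:combine}
  Let $p^0, \ldots, p^{r-1}$ be jointly bad $c$-tests on~$H$. Let $E \subseteq V(C)$ be a finite set such that for each $v \in E$ some $p^i * v$ is nonzero. Then some $A$-linear combination~$p$ of the tests is a $c$-merger on~$H$ with $p * v \neq 0$ for all $v \in E$.
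\end{lem}

\begin{proof}
  Take $p = \lambda_N(p^0, \ldots, p^{r-1})$ with $N$ large. Since
  \begin{equation*}
    p * v = \lambda_N(p^0 * v, \ldots, p^{r-1} * v),
  \end{equation*}
  both requirements follow from Lemma~\ref{lem:compression}.
\end{proof}

\begin{exa}
  Consider two adjacent blocks of degree~$1$, each with $Q = (1)$, and write their polynomials as $u + u' X$ and $v + v' X$. We would like to identify the constant terms $u$ and~$v$. The $0$-test $(1,1)$ does so, but it also identifies the two polynomials. The $0$-test $(X, 0)$ vanishes on $u$ and~$v$ and tells the polynomials apart. The two tests are jointly bad, and $\lambda_1$ combines them into the merger $(z + y X, z)$. It sends both constant terms to~$z$, and the polynomials to the locally bad sequence $z + y X, z$.
\end{exa}

\subsection{Certificates}

We now isolate a finite amount of data which allows the example to be imitated.

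\begin{defi}
  \label{def:certificate}
  Let $J \subseteq J'$ be finitely generated submodules of~$V(C)$. A \defemph{$c$-certificate} for $(J, J')$ consists of numbers $l \leq m < n$ and elements $u_1, \ldots, u_s \in J$, where $s \geq 0$, such that the following hold for the intervals $H_0 = [l, m)$, $H_1 = [m, n)$ and $H = [l, n)$:
  \begin{enumerate}
  \item[(a)] $d_j > 2 c$ for all $j \in H$;
  \item[(b)] the elements of $J'$ are supported in $[0, n)$, and $J$ and $J'$ have the same projection to $\bigoplus_{j < m} T_{d_j}$;
  \item[(c)] the supports of $u_1, \ldots, u_s$ are pairwise disjoint subsets of~$H_0$;
  \item[(d)] for some $c$-test $\mu$ on~$H_0$, the vectors $\mu * u_1, \ldots, \mu * u_s$ form a basis of the subspace of $K^{c+1}$ spanned by all $p * v$, where $v \in J'$ and $p$ is a $c$-test on~$H$.
  \end{enumerate}
\end{defi}

The subspace in~(d) is spanned by the windows of the components in~$H$ of the generators of~$J'$, which are finite in number. Let us include in a certificate the test~$\mu$, and coefficients that witness $u_i \in J$ and the equality in~(b). Then a certificate is a finite object, and its validity is decidable from $d_0, \ldots, d_{n-1}$ and generators of $J$ and~$J'$.

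\begin{prop}
  \label{prop:certificates-exist}
  Suppose $d_j \to \infty$. For every chain~$a$ in $V(C)$ and every~$c$, there is $k$ such that $(\gen{a}_k, \gen{a}_{k+1})$ has a $c$-certificate with $l \geq c$.
\end{prop}

\begin{proof}
  Let $L = \bigcup_k \gen{a}_k$. Consider the numbers $l \geq c$ such that $d_j > 2 c$ for all $j \geq l$. For each of them let $W_l \subseteq K^{c+1}$ be the span of the vectors $p * v$, where $v \in L$ and $p$ is a $c$-test on a finite subset of $[l, \infty)$. These finite-dimensional spaces decrease, so we may fix~$l$ such that $W_{l'} = W_l$ for all $l' \geq l$. Put $W = W_l$ and $s = \dim W$.

  We claim that, for every $h \geq l$, the space $W$ is spanned by vectors $p * u$ in which $u \in L$ is supported in $[h, \infty)$. The projection of~$L$ to $\bigoplus_{j < h} T_{d_j}$ is finitely generated, by the classical Noetherianity of~$A$. So there is $k_0$ such that every $v \in L$ is a sum $v' + u$, with $v' \in \gen{a}_{k_0}$ and $u \in L$ supported in $[h, \infty)$. Choose $h' \geq h$ such that $\gen{a}_{k_0}$ is supported in $[0, h')$. If $p$ is a test on a subset of $[h', \infty)$ then $p * v = p * u$. Vectors of this form span $W_{h'} = W$, which proves the claim.

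  Apply the claim $s$ times, starting with $h = l$ and then taking $h$ beyond the supports of the elements already chosen. We obtain $u_1, \ldots, u_s \in L$ with disjoint supports in $[l, \infty)$, and tests $\mu^1, \ldots, \mu^s$ such that the vectors $\mu^i * u_i$ form a basis of~$W$. We may restrict each $\mu^i$ to the support of~$u_i$, and then $\mu = \sum_i \mu^i$ satisfies $\mu * u_i = \mu^i * u_i$.

  Choose $m \geq l$ beyond all these supports. Next choose $k$ so large that $\gen{a}_k$ contains all~$u_i$ and has the same projection to $\bigoplus_{j < m} T_{d_j}$ as~$L$. Finally choose $n > m$ such that $\gen{a}_{k+1}$ is supported in $[0, n)$. Conditions (a), (b) and (c) hold by construction. The subspace in~(d) lies in~$W$ and contains the vectors $\mu * u_i$, so it equals~$W$.
\end{proof}

\begin{prop}
  \label{prop:certificates-work}
  Suppose $(J, J')$ has a $c$-certificate, with interval~$H$. For every finite set $E$ of nonzero elements of $V(C)$ there is a $c$-merger on~$H$ whose merging map satisfies $\rho(J) = \rho(J')$ and $\rho(v) \neq 0$ for all $v \in E$.
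\end{prop}

\begin{proof}
  An element with a nonzero component outside~$H$ survives every merger on~$H$, so we may assume that all elements of~$E$ are supported in~$H$. Let $W$ be the $s$-dimensional space in~(d). We choose three kinds of tests.

  First, we choose a test $\mu$ on~$H_0$ such that $\mu * u_1, \ldots, \mu * u_s$ are independent, and $\mu * v \neq 0$ for each $v \in E$ whose support meets~$H_0$. By (d) and Lemma~\ref{lem:windows}(2), each of these conditions is guaranteed by the nonvanishing of a nonzero polynomial in the coefficients of~$\mu$, so genericity applies. The vectors $\mu * u_i$ lie in~$W$, hence they form a basis of it.

  Second, for each $j \in H_1$ genericity gives $p_j \neq 0$ such that $p_j * v_j \neq 0$ whenever $v \in E$ and $v_j \neq 0$. These tests are jointly bad on~$H_1$, because each block of~$H_1$ occupies a coordinate of its own. By Lemma~\ref{lem:combine} there is a merger~$\delta$ on~$H_1$ with $\delta * v \neq 0$ for each $v \in E$ whose support meets~$H_1$. Both properties persist when $\delta$ is multiplied by a nonzero element of~$A$. As $\delta * J'$ is a finitely generated $A$-submodule of~$W$, one such multiplication achieves
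  \begin{equation}
    \label{eq:delta}
    \delta * J' \subseteq A (\mu * u_1) + \cdots + A (\mu * u_s).
  \end{equation}
  A further one achieves $(\mu + \delta) * v \neq 0$ for all $v \in E$. Indeed, $\mu * v$ and $\delta * v$ are not both zero, so each~$v$ rules out at most one multiplier.

  Third, for each $j \in H_0$ we choose $\nu_j \neq 0$, a test concentrated at~$j$, such that $\nu_j * u_i = 0$ for all~$i$. This is possible by~(a) and Lemma~\ref{lem:windows}(3), since by~(c) at most one~$u_i$ has a nonzero $j$-th component.

  We claim that $\mu + \delta$ and the tests $\nu_j$, for $j \in H_0$, are jointly bad on~$H$. Write $\varepsilon$ and $\varepsilon_j$ for the corresponding basis vectors. The sequence in question consists of the vectors
  \begin{align*}
    & q \, (\mu_j \varepsilon + \nu_j \varepsilon_j) && (j \in H_0,\ q \in Q_j), \quad \text{followed by} \\
    & q \, \delta_j \varepsilon && (j \in H_1,\ q \in Q_j).
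  \end{align*}
  Suppose a vector of the first kind, from block~$j$, is an $\OO$-combination of earlier vectors. Comparing $\varepsilon_j$-coordinates and cancelling~$\nu_j$, we contradict the local badness of~$Q_j$. Suppose next that a vector of the second kind is such a combination. The total contribution of a block $j \in H_0$ has the form $g_j (\mu_j \varepsilon + \nu_j \varepsilon_j)$ with $g_j \in \OO$, and the $\varepsilon_j$-coordinate forces $g_j = 0$. So only vectors of the second kind are needed, which is impossible because $\delta$ is a merger on~$H_1$. The claim is proved.

  By Lemma~\ref{lem:combine}, some linear combination~$p$ of $\mu + \delta$ and the~$\nu_j$ is a merger on~$H$ with $p * v \neq 0$ for all $v \in E$. It remains to verify that its merging map satisfies $\rho(J') \subseteq \rho(J)$. Let $v \in J'$. By~(b) there is $v' \in J$ such that $w = v - v' \in J'$ is supported in~$H_1$. By~\eqref{eq:delta} there are $\alpha_i \in A$ with $\delta * w = \sum_i \alpha_i (\mu * u_i)$. The element
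  \begin{equation*}
    w' = w - \textstyle\sum_i \alpha_i u_i
  \end{equation*}
  is supported in~$H$. It is annihilated by $\mu + \delta$, because $\mu * w = 0$ and $\delta * u_i = 0$. It is also annihilated by every~$\nu_j$, and therefore by~$p$. Thus $\rho(w') = 0$, and $\rho(v) = \rho(v' + \sum_i \alpha_i u_i) \in \rho(J)$.
\end{proof}


\section{The counter-example}
\label{sec:construction}

\subsection{The module}

\begin{thm}
  \label{thm:module}
  There is a computable $A$-module~$V$ in which every computable chain pauses, and such that the $A[X]$-module $V[X]$ contains a computable infinite bad sequence.
\end{thm}

\begin{proof}
  We construct configurations $C_0, C_1, \ldots$, where $C_{t+1}$ is either equal to $C_t$ or obtained from it by a merger. We let $V$ be the direct limit of the modules $V(C_t)$ along the merging maps. The $j$-th block of~$C_0$ has degree~$j$ and sequence~$(1)$. Each $C_t$ consists of finitely many blocks followed by a tail of~$C_0$, so it has a finite description.

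  A \emph{name} is a pair $(t, v)$ with $v \in V(C_t)$. It has a \emph{value} in $V(C_{t'})$ for each $t' \geq t$, and it denotes an element of~$V$. We number in advance all pairs consisting of a number and a finite array of elements of~$A$. Whether such a pair $(t, v)$ is a name can be decided once $C_t$ is known.

  \emph{The construction.}
  Computably assign a program~$e$ to each stage~$t$, so that each program is assigned infinitely many stages. Each program will \emph{act} at most once. At stage~$t$, provided that its program~$e$ has not yet acted, look for $k < t$ such that:
  \begin{enumerate}
  \item on the inputs $0, \ldots, k+1$ the program halts within $t$ steps, and outputs finite lists of names from stages at most~$t$;
  \item the submodules $J \subseteq J'$ of $V(C_t)$, generated by the values of the names in the first $k+1$ and the first $k+2$ lists respectively, have an $e$-certificate with $l \geq e$ whose code is at most~$t$.
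  \end{enumerate}
  This is a finite search. If it fails, or if $e$ has already acted, put $C_{t+1} = C_t$. Otherwise $e$ acts, as follows. Let $E_t$ consist of the nonzero values in $V(C_t)$ of the names whose number and stage are both at most~$t$. By Proposition~\ref{prop:certificates-work} there is an $e$-merger on the interval of the certificate for which $\rho(J) = \rho(J')$ and $\rho$ vanishes nowhere on~$E_t$. These conditions are semidecidable, by Lemma~\ref{lem:krull}, so we can find such a merger. We apply it to obtain~$C_{t+1}$.

  \emph{The module is computable.}
  The operations are computed on names by passing to a common stage. Consider a name with number~$i$ from stage~$t'$, and let $t = \max(i, t')$. If its value in $V(C_t)$ is nonzero, then all subsequent mergers keep it nonzero. Hence it is decidable whether a name denotes~$0$. Representing each element by its least name gives a computable presentation of~$V$.

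  \emph{The bad sequence.}
  Let $f_0, f_1, \ldots$ be the image of $f(C_0)$ in $V[X]$. It is computable. A relation expressing $f_i$ in terms of its predecessors would already hold in some $V(C_t)[X]$. There the sequence is $f(C_t)$, which is bad.

  \emph{The limit configuration.}
  The action of~$e$ does not affect the blocks with indices below~$e$. So, for each~$n$, the first $n$ blocks are changed at most $n$ times, and the configurations converge to a configuration~$C_\infty$. At most two blocks of any given degree~$d$ ever appear: one in~$C_0$, and one created by the action of program~$d$. Therefore the degrees in $C_\infty$ tend to infinity.

  A merging map takes elements supported in $[0, n)$ to elements supported in $[0, n)$, and it fixes them when $l \geq n$. It follows that the value of each name is eventually constant, and that taking eventual values identifies $V$ with $V(C_\infty)$.

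  \emph{Computable chains pause.}
  Let program~$e$ compute a chain~$a$ in~$V$, by listing names. If $e$ acts, then $\gen{a}_k = \gen{a}_{k+1}$ for the~$k$ used in its action. Suppose that $e$ never acts. By Proposition~\ref{prop:certificates-exist}, applied to~$C_\infty$, there are $k$ and an $e$-certificate for $(\gen{a}_k, \gen{a}_{k+1})$ with $l \geq e$. It refers only to the first $n$ blocks and to the entries of $a_0, \ldots, a_{k+1}$. At all sufficiently late stages these entries have been computed, and they and the blocks have reached their final values. The same certificate is then valid for~$C_t$. So the search succeeds at a late stage assigned to~$e$, a contradiction.
\end{proof}

\subsection{The ring}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $V$ be as in Theorem~\ref{thm:module}, and let $R = A \oplus V$ be its idealization, with multiplication
  \begin{equation*}
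    (\alpha, v) (\beta, w) = (\alpha \beta, \alpha w + \beta v).
  \end{equation*}
  This is a computable commutative $\QQ$-algebra. Because $V^2 = 0$, the ideals of~$R$ contained in~$V$ are just the $A$-submodules of~$V$, and likewise for $V[X] \subseteq R[X]$. In particular, $f_0, f_1, \ldots$ is a computable bad sequence in~$R[X]$, and the chain of its one-element lists does not pause.

  Let $a$ be a computable chain in~$R$. The images of the ideals $\gen{a}_k$ in~$A$ are constant from some~$k_0$ onward. We fix such a~$k_0$, which need not be found effectively. For each entry $g$ of a list $a_{k_0 + i}$, search for $g' \in \gen{a}_{k_0}$ with the same image in~$A$, and let $b_i$ be the list of the resulting differences $g - g' \in V$. Then $b$ is a computable chain in~$V$, and
  \begin{equation*}
    \gen{a}_{k_0 + i} = \gen{a}_{k_0} + \gen{b}_i
    \qquad\text{for all $i$.}
  \end{equation*}
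  Since $b$ pauses, so does~$a$.

  By Proposition~\ref{prop:dichotomy}, in~$\Eff$ we have $\ACC_R \iequiv \itrue$ and $\ACC_{R[X]} \iequiv \itop$. By Proposition~\ref{prop:basic}(1), $R$ is Noetherian there and $R[X]$ is not, which is statement~(1).

  McCarty's realizability model~\cite{McCarty86} validates $\mathrm{IZF}$, dependent choice, Markov's principle and Church's thesis, and it interprets statements about numbers and sequences of numbers by Kleene realizability. As $R$ is coded by numbers, the same realizers show that \eqref{eq:hbt} fails for~$R$ in that model. This proves statement~(2).
\end{proof}


\section{Consequences}
\label{sec:consequences}

\subsection{Degrees in Kleene--Vesley realizability}

In~$\KV$ there are non-computable chains, and $R$ is not Noetherian. Nevertheless, its chain condition remains strictly weaker than that of~$R[X]$. Recall that a predicate on an assembly is \emph{$\lnot\lnot$-dense} precisely when each of its instances has a realizer~\cite[\S3.3]{Bauer22}.

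\begin{prop}
  In~$\KV$ the predicate $\ACC_R$ is not $\lnot\lnot$-dense, and $\ACC_{R[X]}$ is instance reducible neither to $\ACC_R$ nor to $\ACC_R^{(\NN)}$.
\end{prop}

\begin{proof}
  Under the identification $V = V(C_\infty)$, the ideals $\bigoplus_{j \leq k} T_{d_j}$ form a chain in~$R$ that does not pause. Like every chain, it has a realizer in Baire space, so $\ACC_R$ is not $\lnot\lnot$-dense. By Proposition~\ref{prop:dichotomy}, $\ACC_{R[X]}$ has degree~$\itop$ and the other two predicates do not.
\end{proof}

So $\ACC_R$ is an algebraic example of a degree that is neither $\lnot\lnot$-dense nor the largest one, comparable to the example of Church's thesis in~\cite[\S4.1]{Bauer22}. The separation is invisible to ordinary Weihrauch reducibility. There one would have to restrict to the chains that pause, and then both problems are solved by searching for a witness.

\subsection{Noetherian basis functions}

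A \emph{Noetherian basis function} for an $S$-module~$M$ is a sequence of maps $\varphi_n : M^n \to S^{n-1}$, for $n \geq 2$, such that for every sequence $x_1, x_2, \ldots$ in~$M$ there are arbitrarily large~$n$ with
\begin{equation*}
  x_n = \sum_{i < n} \varphi_n(x_1, \ldots, x_n)_i \, x_i .
\end{equation*}
Tennenbaum proved constructively that if a module~$M$ with decidable equality has such a function, then so does the $S[X]$-module $M[X]$, see~\cite{Tennenbaum73} and~\cite[Ch.~VIII]{MRR}. The question in the title of~\cite{SchusterZappe06} therefore has a negative answer.

\begin{cor}
  In~$\Eff$, the ring $R$ is countable and Noetherian and has decidable equality, but it has no Noetherian basis function.
\end{cor}

\begin{proof}
  Otherwise $R[X]$ would have one, and could not contain an infinite bad sequence.
\end{proof}

\subsection{What remains}

Our ring has nilpotent elements, and we do not know whether there is a counter-example that is an integral domain. Nor do we know whether one can prove constructively that $S[X,Y]$ is Noetherian whenever $S[X]$ is.


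\end{document}
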